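# A short proof that lexicographic best responses to the probabilistic serial rule take polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probabilistic serial (PS) rule can be manipulated. Aziz, Gaspers, Mattei, Narodytska and Walsh stated that, with $n$ agents and $m$ houses, a downward lexicographic best response can be computed in $O(nm^3)$ time. We give a simpler, self-contained proof of this theorem. Houses that the manipulator receives completely are treated as unit jobs with deadlines. The algorithm tries each position for each new house and sorts the jobs by deadline. We also give an instance on which the earlier algorithm misses the optimum.

## 1. Introduction

In the *assignment problem*, agents rank a set of objects, here called houses, and a rule divides the houses among them. Under the *probabilistic serial (PS)* rule of Bogomolnaia and Moulin [3], the agents eat simultaneously at unit speed, each from his favourite house among those not yet finished. Suppose an agent compares allocations by the *downward lexicographic (DL)* relation, so that any gain in a better house outweighs all losses in worse ones. He has no reason to lie if there are at most as many houses as agents [8], but otherwise he may [7]. *How quickly can he find his best report?*

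Aziz et al. [1] gave the bound $O(nm^3)$. Their proof is repeated in [2], which also shows that the corresponding problem for expected utility is NP-hard. We know of no other proof. It maintains a canonical "stingy" best response, defined recursively through eating start times. A case analysis then determines where each new house goes and which part of the list can be frozen.

**Contributions.** We prove the same theorem, for all $n$ and $m$, without canonical responses, frozen prefixes or a case analysis of positions. The main step is to hide from the other agents the houses that the manipulator is to receive completely. These houses become interchangeable unit jobs whose deadlines do not depend on their order, so one sort arranges them. The only facts about PS that we need follow from a short comparison of finishing times (Lemma 2). Example 2 shows that freezing a prefix as in [1, 2] can lose optimality, so our argument also repairs the earlier proof.

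Several ideas come from earlier work. Adding houses in the order of the true preference is the scheme of [1], and Lemma 4 corresponds to the first two lemmas there. We prove it from scratch. Taking the most threatened objects first underlies the stingy ordering, and it appears for picking sequences in the work of Kohler and Chandrasekaran [6] and Bouveret and Lang [4]. Xiao and Ling [10] delay a pick until another agent is about to consider the object, which is a discrete form of our deadlines. Sorting by deadline is Jackson's rule [5]. Lemma 2 is a relative of the lemma of Wang, Wei and Zhang [9] on pausing agents, which is also proved by examining a first violation.

## 2. Preliminaries

An assignment problem $(N,H,\succ)$ has agents $N=\{1,\dots,n\}$, houses $H=\{h_1,\dots,h_m\}$, and a strict linear order $\succ_i$ on $H$ for each agent $i$. We assume $n\ge2$, as the case $n=1$ is trivial. The manipulator is agent 1, and $h_1\succ_1\dots\succ_1h_m$. We write $H_k=\{h_1,\dots,h_k\}$ and $z^+=\max(z,0)$.

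An *allocation* $x$ gives agent 1 a share $x(h)\in[0,1]$ of each house $h$. It is *DL-better* than an allocation $y\ne x$ if $x(h_k)>y(h_k)$ for the least $k$ at which they differ. The problem DLBestResponse asks for a linear order on $H$ that gives agent 1 a DL-best PS allocation when the other reports are fixed. Running times count arithmetic operations.

## 3. The Probabilistic Serial Rule and its Manipulation

We allow agent 1 to report any *list* $L$ of distinct houses, not necessarily all of them. Each house has size one. From time $0$ on, every agent eats at unit speed from the first unfinished house on his list, and stops when there is none. We call this process the *true run* of $L$ and denote agent 1's allocation by $x_L$. Lists are compared by their allocations.

**Example 1.** Let $\succ_1: h_1,h_2,h_3,h_4$ and $\succ_2: h_2,h_3,h_4,h_1$. Truthful reporting gives agent 1 the allocation $(1,0,\frac12,\frac12)$. The list $h_2,h_1,h_3,h_4$ gives him the DL-better allocation $(1,\frac12,0,\frac12)$.

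A house $h$ is *whole* in $L$ if $x_L(h)=1$, and *fractional* if $0<x_L(h)<1$. A list is *trim* if each of its houses is whole or fractional. Removing the houses of share $0$ from a list does not change its run. Appending the missing houses to a list lowers no share. Hence some trim list is DL-best among all lists, and any completion of a DL-best list solves DLBestResponse.

A run can be simulated in $O(nm)$ time. Agents switch houses only when some house is finished, which happens at most $m$ times. The next such time is found in $O(n)$ steps, and each agent's pointer passes through his list once.[^1]

[^1]: A finishing time equals $1$ plus the sum of the times at which the eaters of the house started it, divided by their number. All times in a run therefore have a common denominator of at most $n^m$, and the numbers involved have $O(m\log n)$ bits.

## 4. Lexicographic best response

Let $S$ be a set of houses on the list $L$. In the *run $(L,S)$*, agent 1 reports $L$ and all other agents skip the houses of $S$. We call the houses of $S$ *reserved* and the others *public*. Agent 1 spends exactly one time unit on each reserved house.

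In this run, let $x(h)$ be agent 1's share of $h$, and let $f(h)$ be the time at which $h$ is finished. Agent $i\ge2$ *reaches* $h$ at time

$$a_i(h)=\max\{f(g): g\text{ is public and } g\succ_i h\},\qquad\text{where }\max\emptyset=0 .$$

If $h$ is public, he eats $(f(h)-a_i(h))^+$ of it. If $h$ is reserved, its *deadline* is $d(h)=\min_{i\ge2}a_i(h)$.

The first lemma says when a reservation makes no difference.

**Lemma 1.** *All houses of $S$ are whole in $L$ if and only if $f(h)\le d(h)$ for all $h\in S$ in the run $(L,S)$. In that case $(L,S)$ is the true run of $L$.*

*Proof.* Call a moment *critical* if, for some $i\ge2$, the $\succ_i$-best unfinished house belongs to $S$. The true run and the run $(L,S)$ agree until the first critical moment. So either both have a critical moment, or neither does and they are identical. The true run has one exactly when some agent $i\ge2$ eats part of $S$. The run $(L,S)$ has one exactly when $a_i(h)<f(h)$ for some $i\ge2$ and $h\in S$. ∎

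We next compare two runs $(L,S)$ and $(L',S)$ with the same reserved set, using primes for the second. The *lead* of the second run is

$$\delta=\max\bigl(\{0\}\cup\{f(h)-f'(h):h\text{ is public}\}\bigr).$$

By the formula for $a_i$, every deadline satisfies $d'(h)\ge d(h)-\delta$. A positive lead can only be caused by agent 1.

**Lemma 2.** *If $\delta>0$, then $\delta=f(h)-f'(h)$ for some public house $h$ with $x'(h)=1$ or $x'(h)>x(h)$.*

*Proof.* Among the public houses with $f(h)-f'(h)=\delta$, choose $h$ with $f'(h)$ smallest. Suppose $x'(h)<1$, and let $i\ge2$ be any agent who eats part of $h$ in the second run. Every public house $g\succ_i h$ has $f'(g)<f'(h)$, so $f(g)<f'(g)+\delta$ by the choice of $h$. Hence $a_i(h)<a_i'(h)+\delta$, which also holds if there is no such $g$. It follows that

$$f(h)-a_i(h)>f'(h)-a_i'(h).$$

Thus every such agent eats strictly more of $h$ in the first run. There is at least one such agent, so $x(h)<x'(h)$. ∎

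This lets us delete a house from a list, provided that at most one fractional house follows it. We write $\oplus$ for concatenation.

**Lemma 3.** *Let $L=P\oplus g\oplus Q$ be trim, with at most one fractional house in $Q$. On passing to $L'=P\oplus Q$, the shares of $P$ are unchanged, the whole houses of $Q$ stay whole, and the share of the fractional house of $Q$, if there is one, strictly increases.*

*Proof.* Let $S$ be the set of whole houses of $Q$, and let $\varepsilon=x_L(g)>0$. Compare $(L,S)$, which is the true run of $L$, with $(L',S)$, and let $\delta$ be the lead. The runs agree until $P$ is finished, so $f'=f$ and $x'=x$ on $P$. Also $x'=0$ outside $L'$. Hence the house in Lemma 2 can only be the fractional house of $Q$.

If $Q$ has no fractional house, then $\delta=0$. No deadline decreases and each house of $S$ is finished $\varepsilon$ earlier, so Lemma 1 gives the result.

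Otherwise, let $h$ be the fractional house of $Q$. Only reserved houses lie between $g$ and $h$, so agent 1 reaches $h$ exactly $\varepsilon$ earlier in the second run. Therefore

$$x'(h)=\bigl(x(h)+\varepsilon-(f(h)-f'(h))\bigr)^+. \tag{1}$$

We claim that $f(h)-f'(h)=\delta<\varepsilon$.

- If $\delta>0$, then Lemma 2 gives $f(h)-f'(h)=\delta$ and, since $x(h)<1$, also $x'(h)>x(h)$. By (1), $\delta<\varepsilon$.
- If $\delta=0$, then $f'\ge f$ on all public houses. Each agent $i\ge2$ eats without a break until the last public house is finished, so he eats at least as much in the second run. Agent 1's total share of the public houses therefore does not increase, that is, $x'(h)\le x(h)+\varepsilon$. By (1), $f'(h)\le f(h)$, and so $f'(h)=f(h)$.

By the claim and (1), $x'(h)>x(h)$. The houses of $S$ before $h$ are finished $\varepsilon>\delta$ earlier, and those after $h$ are finished $\delta$ earlier. No deadline decreases by more than $\delta$. By Lemma 1, $(L',S)$ is the true run of $L'$. ∎

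From now on, fix a trim list $M$ that is DL-best among all lists. Let $M_k$ be $M$ with the houses outside $H_k$ deleted. We show that these houses are of no help in obtaining $H_k$.

**Lemma 4.** *For every $k$:*

*(i) $x_{M_k}$ agrees with $x_M$ on $H_k$;*

*(ii) if $h_k$ is fractional in $M$, then all houses before it in $M$ belong to $H_k$.*

*Proof.* We use induction on $k$. Delete the houses outside $H_k$ from $M$ one at a time, from right to left. At each step, the houses after the deleted one belong to $H_k$. By (ii) for smaller indices, all of them except possibly $h_k$ are whole in $M$. Lemma 3 keeps the list trim and keeps the remaining whole houses whole, so it applies at every step.

Consequently no share of a house in $H_k$ decreases, and the share of $h_k$ increases if (ii) fails. But an increase would make $M_k$ DL-better than $M$. This proves (i) and (ii). ∎

The algorithm builds $M_1,\dots,M_m$, up to the order of their whole houses.

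> **Algorithm 1: DL best response for $n$ agents**
>
> 1. Let $L$ be the empty list.
> 2. For $k=1,\dots,m$:
>    - Let $S$ be the set of whole houses of $L$.
>    - For each list $K$ obtained by inserting $h_k$ somewhere into $L$, compute the run $(K,S)$. Obtain $K^*$ from $K$ by sorting the houses of $S$ by nondecreasing deadline, within the positions they occupy.
>    - Replace $L$ by a DL-best list among $L$ and the lists $K^*$, judged by their true runs. Keep $L$ if it is one of the best.
> 3. Return $L$, followed by the missing houses.

**Theorem 1.** *DLBestResponse can be solved in $O(nm^3)$ time.*

*Proof.* We show by induction that after round $k$ the list $L$ has the same houses and the same allocation as $M_k$. The case $k=0$ is trivial, and the case $k=m$ proves correctness.

Every candidate in round $k$ is a list of houses from $H_k$. By Lemma 4(i), a candidate DL-better than $M_k$ would be DL-better than $M$, so there is none. If $h_k$ is not on $M$, then $M_k=M_{k-1}$ and $L$ is kept. Suppose that $h_k$ is on $M$. It suffices to find one list $K^*$ with allocation $x_{M_k}$.

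The runs $(L,S)$ and $(M_{k-1},S)$ are true runs with the same allocation, and no public house is whole in them. By Lemma 2, neither has a positive lead over the other, so their public finishing times coincide. In both runs, agent 1 therefore eats each fractional house $h$ during the same interval $[f(h)-x(h),f(h)]$. The rest of his eating time is filled by the houses of $S$, one unit each. Hence $L$ and $M_{k-1}$ differ only by a permutation of $S$. Inserting $h_k$ into $L$ at the position it has in $M_k$ gives a list $K$ that differs from $M_k$ only by a permutation of $S$.

Permuting reserved houses changes nothing about the public ones. So the runs $(M_k,S)$, $(K,S)$ and $(K^*,S)$ have the same allocation and give each reserved house the same deadline. They also have the same unit slots in which agent 1 eats reserved houses. Let the slots end at $t_1<\dots<t_s$, and let the deadlines be $d_1\le\dots\le d_s$.

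By Lemma 4(i), the houses of $S$ are whole in $M_k$. By Lemma 1, $(M_k,S)$ is therefore a true run and meets every deadline. In it, the $j$ houses with the earliest deadlines occupy $j$ slots that end by time $d_j$, so $t_j\le d_j$. This says that $(K^*,S)$ meets every deadline too. By Lemma 1 it is the true run of $K^*$, and $x_{K^*}=x_{M_k}$.

Finally, the algorithm simulates $O(m^2)$ runs at a cost of $O(nm)$ each. Sorting costs nothing extra, because the simulation lists the reserved houses in deadline order as the other agents first skip them. ∎

Algorithm 1 may reorder whole houses on both sides of a fractional house. In contrast, a lemma of [1, 2] asserts that the stingy lists of consecutive rounds agree up to any fractional house, and the algorithm there freezes that prefix. The following instance contradicts this lemma.

**Example 2.** Take three agents and eight houses, with $\succ_1:h_1,\dots,h_8$ and

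$$\succ_2: h_5,h_3,h_6,h_2,h_8,h_7,h_4,h_1,\qquad \succ_3: h_5,h_4,h_7,h_1,h_8,h_6,h_3,h_2 .$$

Consider lists of the houses in $H_3$. If $h_3$ comes first, it is finished at time $\frac34$. Then $h_1$ and $h_2$ cannot both be whole, since $\frac34+2>\frac83=m/n$. If $h_3$ comes last, it is gone before agent 1 reaches it. So the best lists are $h_1,h_3,h_2$ and $h_2,h_3,h_1$, both with shares $(1,1,\frac14)$.

The stingy rule decides between $h_1$ and $h_2$ by their eating start times when agent 1 eats nothing, and breaks ties by $\succ_1$. Both times are $\frac52$, so it chooses $h_1,h_3,h_2$ and freezes the prefix $h_1,h_3$. This prefix is finished at time $\frac54$, and agent 2 reaches $h_2$ by time $\frac94$. To keep $h_2$ whole, agent 1 must eat it at once. He then gets none of $h_4$, which is finished at time $\frac32$.

The list $h_2,h_3,h_4,h_1$ does better. Agent 1 finishes its houses at times $1,\frac54,\frac{11}8,\frac{19}8$, and agent 3 reaches $h_1$ only at time $\frac{19}8$. The shares of $h_1,\dots,h_4$ are $(1,1,\frac14,\frac18)$, so no DL best response begins with $h_1,h_3$.

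As observed in [1], an improvement in the sense of stochastic dominance is also a DL improvement. Algorithm 1 therefore also computes a best response with respect to stochastic dominance.

## 5. Conclusions

We showed that a DL best response to the PS rule can be found in $O(nm^3)$ time by repeated insertion and sorting by deadline. Two facts explain this. Worse houses never help the manipulator to obtain his optimal shares of better ones, and his allocation determines his trim list up to the order of the whole houses. The algorithm recomputes every run from the start, and it would be interesting to know how much time can be saved by sharing work between runs. Another question is whether the deadline view extends to preferences with ties.
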